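\documentclass{amsart}
\usepackage{geometry}
\usepackage{enumerate}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\scH}{\mathscr{H}}
\newcommand{\scN}{\mathscr{N}}
\newcommand{\scR}{\mathscr{R}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\loc}{\mathrm{loc}}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\dist}{dist}

\title{Translators with prescribed ends via a distance barrier}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Sun and Wang proved that a closed embedded self-shrinker $S\subset\RR^n$ of index $I$ gives rise to an $I$-parameter family of complete translators in $\RR^{n+1}$ whose tangent flow at $-\infty$ is $S\times\RR$. We give a short proof of this theorem. A finite iteration produces ends that satisfy the translator equation up to a polynomially small error. One explicit function of the height and of the distance to such an end then confines minimizers of Ilmanen's functional to a thin neighborhood of the end. No exact end has to be found in advance, and no parabolic theory is used.
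\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{Sec_Intro}

This paper concerns the existence of mean curvature flow translators with a given shape at infinity. We write points of $\RR^{n+1}$, $n\geq 2$, as $(x,z)\in\RR^n\times\RR$, and we write $\partial_z$ for the vertical unit vector. A hypersurface $\Sigma\subset\RR^{n+1}$ is a \textbf{translator} if
\[
\vec H_\Sigma=\partial_z^\perp,
\]
which says that $\{\Sigma+\tau\partial_z\}_{\tau\in\RR}$ moves by mean curvature. Flows of this kind appear at type II singularities \cite{Ham95,AV97}. The basic example is the bowl soliton \cite{AW94}.

Seen from far away, a translator of finite entropy looks like the product of a line and a \textbf{self-shrinker}, that is, a solution of $\vec H+x^\perp/2=0$. This goes back to Ilmanen, who asked in \cite[Appendix J]{Ilm94} when the shrinker determines the translator. The round sphere does so up to translations \cite{Her20,CHHW22}. The other closed shrinkers do not, as Sun and Wang deduced from the following theorem. Here the \textbf{index} of $S$ is the number of negative eigenvalues, counted with multiplicity, of $-L_S$, where $L_S$ is the Jacobi operator \eqref{Eq_Jacobi}.

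\begin{Thm}[{\cite[Theorem 1.1]{SW}}]\label{Thm_Main}
Let $S\subset\RR^n$ be a smooth closed embedded self-shrinker of index $I$. There is a family $\{\Sigma_a\}_{a\in\RR^I}$ of pairwise distinct complete embedded translators in $\RR^{n+1}$ with the following properties. Each $\Sigma_a$ is smooth outside a closed set of Hausdorff dimension at most $n-7$. Its tangent flow at $-\infty$ is unique, and equals $S\times\RR$ with multiplicity one.
\end{Thm}

Our purpose is to give a short proof. The proof in \cite{SW}, the only one we know of, follows Chan's construction of minimal hypersurfaces asymptotic to a cone \cite{Cha97} and has two steps. First, exact translating ends are found by a fixed point argument, which rests on weighted $L^2$, $C^0$ and Schauder estimates for the degenerate operator $\partial_z^2+\partial_z+z^{-1}L_S$. Second, Plateau problems are solved with boundary on the end at greater and greater heights. Keeping their solutions near the end takes a local barrier, two blow-down arguments for Brakke flows, and a Liouville theorem for ancient flows modeled on \cite{CCMS24}.

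We keep Sun and Wang's parametrization of the ends and their use of minimization, and dispense with the linear estimates, the Brakke flows and the Liouville theorem. Apart from calculus, we use only the spectral theory of $L_S$ on the closed manifold $S$ and the classical theory of area-minimizing boundaries.

\subsection{Approximate ends}
Let $\nu$ be the outward unit normal of $S$. Throughout the paper $t=\log z$. To a function $w(y,t)$ on $S\times\RR$ that is small for large $t$ we associate the end
\[
E[w]:=\big\{\big(\sqrt z\,(y+w(y,t)\nu(y)),\,z\big):\ y\in S,\ z\text{ large}\big\}.
\]
The \textbf{translator-mean-curvature} of a hypersurface with unit normal $\bn$ is
\[
\cT:=\Div\bn+\langle\bn,\partial_z\rangle.
\]
It vanishes exactly for translators. Let $\psi_1,\dots,\psi_I$ be linearly independent eigenfunctions with
\[
L_S\psi_i=\lambda_i\psi_i,\qquad \lambda_1\geq\dots\geq\lambda_I>0.
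\]

\begin{Thm}\label{Thm_Ends}
For every $N\geq1$ there are smooth functions $w_a$ on $S\times\RR$, depending polynomially on $a\in\RR^I$, such that as $t\to+\infty$:
\begin{enumerate}[(i)]
\item $w_a$ and each of its derivatives in $(y,t)$ are $O(z^{-\delta/2})$, where $\delta:=\min\{1,\lambda_I\}$;
\item $\cT=O(z^{-N})$ on $E[w_a]$;
\item if $a\neq b$ and $\lambda:=\min\{\lambda_i:a_i\neq b_i\}$, then
\[
z^{\lambda}(w_a-w_b)\to\sum_{i:\,\lambda_i=\lambda}(a_i-b_i)\psi_i\not\equiv0\quad\text{uniformly on }S.
\]
\end{enumerate}
The bounds in (i) and (ii) are uniform for $a$ in bounded sets.
\end{Thm}

The functions $w_a$ are finite sums of terms $z^{-\gamma}(\log z)^k\phi(y)$, so no question of convergence arises. Correcting an unstable mode order by order is a familiar device, used for instance for dispersive equations in \cite{DM09,Com10}. For gradient flows, $I$-parameter families of exact ancient solutions were constructed in \cite{CMa22}.

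\subsection{Complete translators}
Translators are the critical points of Ilmanen's functional $\I[\Sigma]=\int_\Sigma e^z\,d\scH^n$. The main point of this paper is that an approximate end already suffices to produce a minimizer.

\begin{Thm}\label{Thm_Complete}
Let $K\geq4(1+\max_S|A_S|^2)$. Suppose that $w$ is smooth, that $w$ and each of its derivatives tend to zero uniformly on $S$ as $t\to+\infty$, and that $\cT=O(z^{-K-2})$ on $E[w]$. Then there is a complete embedded $\I$-minimizing translator $\Sigma$, smooth outside a closed set of Hausdorff dimension at most $n-7$, such that:
\begin{enumerate}[(i)]
\item outside a compact set, $\Sigma$ coincides with $E[u]$ for a smooth function $u=w+O(z^{-K-1/2})$;
\item $\Sigma$ has finite entropy, and its unique tangent flow at $-\infty$ is $S\times\RR$ with multiplicity one.
\end{enumerate}
\end{Thm}

The proof rests on the function
\[
f=z-G(d),\qquad d=\dist(\cdot,E[w]),
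\]
where $G(d)$ is a multiple of $d^{-1/K}$ for small $d$ and vanishes for large $d$. Near the end, a high level set of $f$ consists of two sheets, one on each side, at distance about $z^{-K}$. Going down, the sheets flare out and become horizontal. We show that these level sets are strict barriers everywhere. The barrier in the proof of \cite[Theorem 4.1]{SW} has a lower edge, at which the minimizer must first be controlled by other means. Ours has no edge, and this is what removes the blow-down arguments.

The general plan of building an approximate solution, surrounding it by barriers and exhausting space is classical. See \cite{Din20} for minimizing self-expanders between barriers, and \cite{DdPW26} for a recent construction of entire graphical translators. Barriers made from distance functions are standard for mean curvature flow \cite{AS96}. We apply ours through the sub-calibration argument of De Philippis and Paolini \cite{DPP09}.

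Theorem \ref{Thm_Main} follows at once from Theorems \ref{Thm_Ends} and \ref{Thm_Complete}. As in \cite{SW}, the prescribed ends depend continuously on the parameter and the translators depend on it upper semicontinuously; see Proposition \ref{Prop_usc}. Minimizers can jump as the parameter varies, by \cite[Theorem 1.4]{SW}. We do not reprove that result, nor the classification of ends up to exponential errors and the decomposition of $\RR^{n+1}$ in \cite{SW}.

\subsection{Organization of the paper}
Section \ref{Sec_Pre} fixes conventions, states the facts about minimizing boundaries that we quote, and proves a comparison lemma. Theorem \ref{Thm_Ends} is proved in Section \ref{Sec_Ends}. Section \ref{Sec_Complete} contains the barrier and the proofs of Theorems \ref{Thm_Complete} and \ref{Thm_Main}. The translator-mean-curvature of $E[w]$ is computed in Appendix \ref{Sec_App}.

\section{Preliminaries}\label{Sec_Pre}

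We use the following notation.
\begin{itemize}
\item $\BB_r(p)$ is an open ball in $\RR^{n+1}$, $\BB_r:=\BB_r(0)$, and $\scH^n$ is Hausdorff measure.
\item For a hypersurface with unit normal $\bn$, we set $A=\nabla\bn$, $H=\Div\bn$ and $\vec H=-H\bn$. Thus $\vec H-\partial_z^\perp=-\cT\,\bn$.
\item On a fixed tubular neighborhood of $S$ in $\RR^n$, $\pi$ is the nearest point projection to $S$, and $\sigma$ is the signed distance to $S$, increasing in the direction of $\nu$.
\end{itemize}

\subsection{Self-shrinkers and tangent flows}
The shrinker equation reads $H_S=\langle y,\nu\rangle/2$. The Jacobi operator
\begin{equation}\label{Eq_Jacobi}
L_S=\Delta_S-\tfrac12\langle y,\nabla_S\,\cdot\,\rangle+|A_S|^2+\tfrac12
\end{equation}
is elliptic, and self-adjoint in $L^2(S,e^{-|y|^2/4})$ \cite{CM12}. Its Rayleigh quotient is positive on constants, so $I\geq1$. The same quotient gives
\begin{equation}\label{Eq_Lambda}
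\lambda_1<\Lambda:=1+\max_S|A_S|^2.
\end{equation}

A tangent flow at $-\infty$ of a translator $\Sigma$ is a subsequential limit, as $r\to\infty$, of the flows $\{r^{-1}(\Sigma+r^2\tau\partial_z)\}_{\tau<0}$. Substituting $R=-r^2\tau$, we see that the tangent flow is unique and equal to $\{\sqrt{-\tau}\,S\times\RR\}$ with multiplicity one if
\begin{equation}\label{Eq_Blowdown}
R^{-1/2}(\Sigma-R\partial_z)\to S\times\RR\quad\text{as multiplicity one varifolds, as }R\to\infty.
\end{equation}
Finite entropy is equivalent to a bound $\scH^n(\Sigma\cap\BB_r(p))\leq Cr^n$ for all $p$ and $r$.

\subsection{Minimizing boundaries}
Let $U\subset\RR^{n+1}$ have locally finite perimeter. We write $\partial^*U$ for its reduced boundary and $\partial U$ for the closure of $\partial^*U$. Such sets are identified when they differ by a Lebesgue null set. We say that $U$ is \textbf{minimizing in a ball} $B$ if it minimizes
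\[
\int_{\partial^*U\cap\overline B}e^z\,d\scH^n
\]
among the sets that agree with it outside $B$. We call $U$ and $\partial U$ \textbf{$\I$-minimizing} if this holds for every ball. These notions are unchanged on passing to the complement. Translates of $\I$-minimizing sets are $\I$-minimizing, because a translation multiplies $\I$ by a constant.

Since $\I$ is area in the smooth metric $e^{2z/n}g_{\mathrm{Euc}}$, the following classical facts apply. They concern compact regions only, so the incompleteness of this metric plays no role.

\begin{Thm}[{see \cite[\S\S 24, 34, 37]{Sim83}}]\label{Thm_GMT}\leavevmode
\begin{enumerate}[(a)]
\item Given a ball $B$ and a set $\Omega$ of locally finite perimeter, there is a set that is minimizing in $B$ and agrees with $\Omega$ outside $B$.
\item If $U_j$ is minimizing in $\BB_j$ for each $j$, then a subsequence converges in $L^1_{\loc}$ to an $\I$-minimizing set.
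\item If $U$ is $\I$-minimizing, then $\partial U$ is a smooth embedded translator outside a closed set of Hausdorff dimension at most $n-7$, which is empty if $n\leq6$.
\item If $\I$-minimizing sets $U_j$ converge in $L^1_{\loc}$ to a set $U$ with smooth boundary, then $\partial U_j\to\partial U$ locally smoothly with multiplicity one. That is, on each compact set $\partial U_j$ is eventually the normal graph over $\partial U$ of a single function, and these functions tend to zero smoothly.
\end{enumerate}
\end{Thm}

The hypersurface in (c) is a closed subset of $\RR^{n+1}$ and has no boundary. As in \cite{SW}, this is the meaning of \emph{complete} when singularities are present.

\subsection{Barriers}
For a smooth function $f$ with $\nabla f\neq0$, put $X=\nabla f/|\nabla f|$ and
\begin{equation}\label{Eq_Q}
\cQ f:=\Delta f+\partial_zf-\nabla^2f(X,X)=|\nabla f|\,e^{-z}\Div(e^zX).
\end{equation}
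We call $f$ a \textbf{barrier} on an open set $O$ if it is smooth on $O$, with $\nabla f\neq0$ and $\cQ f>0$ there. The next lemma is a weighted form of the argument in \cite{DPP09}.

\begin{Lem}\label{Lem_Comparison}
Let $U$ be minimizing in a ball $B$, let $f$ be a barrier on $O$, and let $c\in\RR$. Suppose that, up to a null set, $V:=U\cap O\cap\{f>c\}$ is contained both in $B$ and in a compact subset of $O$. Then $V$ is a null set.
\end{Lem}

\begin{proof}
In this proof, level sets and superlevel sets of $f$ are taken inside $O$. For all but countably many $c'>c$ we have $\scH^n(\partial^*U\cap\{f=c'\})=0$. Fix such a $c'$ and put
\[
V'=U\cap\{f>c'\},\qquad \Gamma_1=\partial^*U\cap\{f>c'\},\qquad \Gamma_2=U^{(1)}\cap\{f=c'\},
\]
where $U^{(1)}$ is the set of points at which $U$ has density one. Both $\Gamma_1$ and $\Gamma_2$ lie in a compact subset of $O\cap\overline B$. By the rules for set operations \cite[Theorem 16.3]{Mag12}, up to $\scH^n$-null sets,
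\[
\partial^*V'=\Gamma_1\cup\Gamma_2,\qquad \partial^*(U\setminus V')=(\partial^*U\setminus\Gamma_1)\cup\Gamma_2,
\]
and the outward normal of $V'$ on $\Gamma_2$ is $-X$. The divergence theorem, followed by comparison of $U$ with $U\setminus V'$, gives
\[
\int_{V'}\Div(e^zX)\leq\int_{\Gamma_1}e^z\,d\scH^n-\int_{\Gamma_2}e^z\,d\scH^n\leq0.
\]
The integrand on the left is positive by \eqref{Eq_Q}, so $V'$ is null. Now let $c'\searrow c$.
\end{proof}

\section{Approximate Translating Ends}\label{Sec_Ends}

In this section we prove Theorem \ref{Thm_Ends}. Write
\[
Jw:=(w,\ \nabla_Sw,\ \partial_tw,\ \nabla_S^2w,\ \nabla_S\partial_tw,\ \partial_t^2w),
\]
which takes values in a fixed vector bundle over $S$. All we need to know about the equation is the following lemma, proved in Appendix \ref{Sec_App}.

\begin{Lem}\label{Lem_Operator}
There is a smooth function $\scR(y,\epsilon,J)$, defined for $y\in S$ and small $|\epsilon|+|J|$, such that $|\scR|\leq C(|\epsilon|+|J|^2)$ and
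\[
\sqrt z\,\cT=-(\partial_t+L_S)w+\scR(y,e^{-t},Jw)\quad\text{on }E[w]
\]
wherever $e^{-t}+|Jw|$ is small.
\end{Lem}

\subsection{The linear equation}
For $\gamma>0$, let $\cP_\gamma$ be the space of finite sums of terms
\[
e^{-\lambda t}\,t^k\,\phi(y),\qquad \lambda\geq\gamma,\quad k\in\mathbb Z_{\geq0},\quad \phi\in C^\infty(S),
\]
and let $\cP=\bigcup_{\gamma>0}\cP_\gamma$. We use the same notation when $\phi$ is a tensor field. Differentiation preserves $\cP_\gamma$, and products satisfy $\cP_\gamma\cdot\cP_{\gamma'}\subset\cP_{\gamma+\gamma'}$. Every element of $\cP_\gamma$ is $O(e^{-\gamma't})$ as $t\to+\infty$, for each $\gamma'<\gamma$.

\begin{Lem}\label{Lem_Inverse}
There is a linear map $P:\cP\to\cP$ that preserves each $\cP_\gamma$ and satisfies $(\partial_t+L_S)P=\mathrm{id}$.
\end{Lem}

\begin{proof}
It suffices to define $P$ on $e^{-\lambda t}\phi$, where $\lambda>0$ is fixed and $\phi$ is a polynomial in $t$ with coefficients in $C^\infty(S)$. Split $\phi=\phi_0+\phi_1$, where the coefficients of $\phi_0$ lie in $\ker(L_S-\lambda)$ and those of $\phi_1$ are orthogonal to it. By the Fredholm alternative, $L_S-\lambda$ is invertible on the smooth functions orthogonal to its kernel. Put
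\[
P(e^{-\lambda t}\phi):=e^{-\lambda t}\Big(\int_0^t\phi_0\,dt'+\sum_{k\geq0}(-\partial_t)^k(L_S-\lambda)^{-k-1}\phi_1\Big).
\]
The sum is finite, and $\partial_t+L_S-\lambda$ maps the bracket to $\phi_0+\phi_1$.
\end{proof}

\subsection{Proof of Theorem \ref{Thm_Ends}}
Fix an integer $m\geq2N/\delta$. Let $\scR_m$ be the Taylor polynomial of $\scR$ of degree $m$ in $(\epsilon,J)$ at $(0,0)$, and put $\scN(w):=\scR_m(y,e^{-t},Jw)$. Each monomial of $\scR_m$ either contains $\epsilon$ or has degree at least two in $J$. Since $e^{-t}\in\cP_\delta$, the map $\scN$ sends $\cP_\delta$ to itself, and
\begin{equation}\label{Eq_Gain}
v,w\in\cP_\delta,\quad v-w\in\cP_\gamma\quad\Longrightarrow\quad\scN(v)-\scN(w)\in\cP_{\gamma+\delta}.
\end{equation}
Indeed, each term of the difference contains the factor $J(v-w)$ and at least one further factor $e^{-t}$, $Jv$ or $Jw$.

The function $h_a:=\sum_ia_ie^{-\lambda_it}\psi_i$ lies in $\cP_\delta$ and solves $(\partial_t+L_S)h_a=0$. Define
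\[
w_a^0:=h_a,\qquad w_a^{k+1}:=h_a+P\scN(w_a^k),\qquad w_a:=w_a^m.
\]
Each $w_a^k$ is a polynomial in $a$ with coefficients in $\cP_\delta$. This proves (i).

By \eqref{Eq_Gain} and induction, $w_a^k-w_a^{k-1}\in\cP_{k\delta}$ for $k\geq1$. Since $(\partial_t+L_S)w_a=\scN(w_a^{m-1})$, Lemma \ref{Lem_Operator} gives
\[
\sqrt z\,\cT=\big(\scN(w_a^m)-\scN(w_a^{m-1})\big)+(\scR-\scR_m)(y,e^{-t},Jw_a).
\]
The first term is a polynomial in $a$ with values, and hence coefficients, in $\cP_{(m+1)\delta}$. The second is $O(e^{-(m+1)\delta t/2})$ by Taylor's theorem and (i). Both are $O(z^{-N})$, uniformly for bounded $a$. This proves (ii).

Finally, let $\lambda$ be as in (iii), so that $h_a-h_b\in\cP_\lambda$. By \eqref{Eq_Gain} and induction on $k$,
\[
(w_a^k-w_b^k)-(h_a-h_b)\in\cP_{\lambda+\delta}.
\]
Therefore $e^{\lambda t}(w_a-w_b)$ has the same limit as $e^{\lambda t}(h_a-h_b)$, which proves (iii).\qed

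\section{Complete $\I$-minimizing Translators}\label{Sec_Complete}

Let $K\geq4\Lambda$ and $w$ be as in Theorem \ref{Thm_Complete}. Fix $z_0>1$ so large that, for $t\geq\log z_0$, the graph of $w(\cdot,t)$ lies in the tubular neighborhood of $S$. Put
\[
q(y,z):=\big(\sqrt z\,(y+w(y,t)\nu(y)),\,z\big),\qquad E:=\{q(y,z):y\in S,\ z\geq z_0\},\qquad d:=\dist(\cdot,E).
\]
Let $\Omega\subset\{z>z_0\}$ be the open set whose horizontal slices are the bounded regions enclosed by the slices of $E$. Its boundary lies in $E\cup\{z=z_0\}$.

\subsection{The distance to the end}
The hypersurface $R^{-1/2}(E-R\partial_z)$ is parametrized by
\begin{equation}\label{Eq_Param}
(y,\zeta)\mapsto\Big(\sqrt{1+\zeta/\sqrt R}\;\big(y+w(y,\log(R+\sqrt R\,\zeta))\,\nu(y)\big),\ \zeta\Big).
\end{equation}
As $R\to\infty$, these maps converge in $C^\infty_{\loc}$ to the inclusion of $S\times\RR$. Scaling back, we find that at large heights $z$ the end $E$ has a tubular neighborhood of radius comparable to $\sqrt z$. Moreover, at $q(y,z)$ and uniformly in $y$,
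\begin{equation}\label{Eq_Geometry}
\bn=(\nu(y),0)+o(1),\qquad z\,|A_E|^2\leq\max_S|A_S|^2+o(1)\qquad\text{as }z\to\infty.
\end{equation}

\begin{Lem}\label{Lem_Distance}
There is a constant $C_0$ such that, for every $\ell>0$, the following holds at all sufficiently high points of $\{0<d<3\ell\}$. The function $d$ is smooth, and
\[
|\partial_zd|\leq\frac12,\qquad|\nabla^2d|\leq\frac14,\qquad|\Delta d+\partial_zd|\leq\frac{\Lambda d}{z}+\frac{C_0}{z^{K+2}}.
\]
\end{Lem}

\begin{proof}
Such a point $p$ lies in the tubular neighborhood of $E$, so $d$ is smooth near $p$. Let $p'$ be the nearest point of $E$. Let $\bn$ be the unit normal at $p'$ that points toward $p$, and let $\kappa_1,\dots,\kappa_n$ be the corresponding principal curvatures. Then $\nabla d(p)=\bn$, and the eigenvalues of $\nabla^2d(p)$ are $0$ and $\kappa_i/(1+d\kappa_i)$; see \cite[\S14.6]{GT01}. Hence
\[
(\Delta d+\partial_zd)(p)=\cT(p')-d\sum_i\frac{\kappa_i^2}{1+d\kappa_i}.
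\]
The heights of $p$ and $p'$ differ by at most $3\ell$. All three bounds now follow from \eqref{Eq_Geometry} and the hypothesis $\cT=O(z^{-K-2})$.
\end{proof}

\subsection{The barrier}
Fix a smooth nonincreasing function $g:(0,\infty)\to[0,\infty)$ with $g(r)=r^{-1/K}$ for $r\leq1$ and $g(r)=0$ for $r\geq2$. For $r\leq1$ we have $g''/(g')^2=(K+1)r^{1/K}$, so $|g''|/(1+(g')^2)$ is bounded on $(0,\infty)$. We can therefore fix $\ell\geq1$ so large that $G(r):=\ell\,g(r/\ell)$ satisfies
\begin{equation}\label{Eq_G}
|G''|\leq\tfrac18\big(1+(G')^2\big).
\end{equation}
Define
\[
f:=z-G(d),
\]
with $f=-\infty$ on $E$. This is a continuous function from $\RR^{n+1}$ to $[-\infty,\infty)$, and $f\leq z$.

\begin{Lem}\label{Lem_Barrier}
If $\rho>z_0$ is large enough, then $f$ is a barrier on $\{f>\rho\}$.
\end{Lem}

\begin{proof}
On $\{f>\rho\}$ we have $d>0$, $z>\rho$ and $G(d)<z$. Where $d>2\ell$, we have $f=z$ and $\cQ f=1$. So consider a point with $d\leq2\ell$. Lemma \ref{Lem_Distance} applies there once $\rho$ is large. Put $\beta:=-G'(d)\geq0$. Then
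\[
\nabla f=\partial_z+\beta\nabla d,\qquad|\nabla f|^2\geq1+\beta^2-\beta\geq\tfrac12(1+\beta^2),\qquad\nabla^2f=\beta\,\nabla^2d-G''\,\nabla d\otimes\nabla d.
\]
Let $Y$ be the component of $X=\nabla f/|\nabla f|$ orthogonal to $\nabla d$. Only the term $\partial_z$ of $\nabla f$ contributes to it, so $|Y|^2\leq2/(1+\beta^2)$. Since $\nabla^2d(\nabla d,\cdot)=0$,
\[
\cQ f=1+\beta(\Delta d+\partial_zd)-G''|Y|^2-\beta\,\nabla^2d(Y,Y).
\]
Each of the last two terms is at most $1/4$ in absolute value, the first by \eqref{Eq_G} and the second because $\beta|Y|^2\leq1$. Thus
\[
\cQ f\geq\frac12-\frac{\Lambda\beta d}{z}-\frac{C_0\beta}{z^{K+2}}.
\]
If $\ell\leq d\leq2\ell$, then $\beta$ and $d$ are bounded, and the right side is positive for large $\rho$. If $d\leq\ell$, then $G(d)=\ell(d/\ell)^{-1/K}$, and so
\[
\beta d=\frac{G(d)}K\leq\frac zK,\qquad\beta=\frac1K\Big(\frac{G(d)}\ell\Big)^{K+1}\leq z^{K+1}.
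\]
Since $K\geq4\Lambda$, this gives $\cQ f\geq\frac14-C_0/z$, which is again positive for large $\rho$.
\end{proof}

\subsection{Proof of Theorem \ref{Thm_Complete}}\label{Subsec_Proof}
Fix $\rho$ as in Lemma \ref{Lem_Barrier}. Let $c_0$ be an upper bound for $|x|^2-z$ on the compact set $\{z\leq\rho+1,\ \dist(\cdot,\Omega)\leq2\ell\}$.

\medskip
\noindent\textbf{Step 1.} \emph{There is an $\I$-minimizing set $U$ such that, up to null sets,}
\begin{equation}\label{Eq_Trap}
U\cap\{f>\rho\}=\Omega\cap\{f>\rho\},\qquad U\cap\{z<\rho+1\}\subset\{|x|^2-z\leq c_0\}.
\end{equation}

Let $U_j$ be minimizing in $\BB_j$ and equal to $\Omega$ outside $\BB_j$. By Theorem \ref{Thm_GMT}(b), it suffices to prove \eqref{Eq_Trap} for each $U_j$.

The open set $\{f>\rho\}$ does not meet $\partial\Omega$. It therefore splits into the two open sets
\[
O_+:=\{f>\rho\}\setminus\Omega,\qquad O_-:=\{f>\rho\}\cap\Omega.
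\]
For $c>\rho$, the set $U_j\cap O_+\cap\{f>c\}$ lies in $U_j\setminus\Omega\subset\BB_j$. It also lies in the compact subset $\overline{\BB_j}\cap\{f\geq c\}\setminus\Omega$ of $O_+$. By Lemma \ref{Lem_Comparison} it is null, and letting $c\searrow\rho$ shows that $U_j\cap O_+$ is null. The same argument, applied to the complement of $U_j$ in $O_-$, shows that $O_-\setminus U_j$ is null. This is the first half of \eqref{Eq_Trap}.

For the second half we compare with paraboloids, as in \cite[Lemma 5.3]{SW}. The function $\tilde f:=|x|^2-z$ is a barrier on $O:=\{z<\rho+1\}$, since $\nabla\tilde f\neq0$ and $\cQ\tilde f\geq2n-3>0$. By the choice of $c_0$, every point of $O\cap\{\tilde f>c_0\}$ is at distance more than $2\ell$ from $\Omega$. Those above height $\rho$ thus belong to $O_+$. Hence $U_j\cap O\cap\{\tilde f>c_0\}$ lies in $\BB_j\cap\{z\leq\rho\}$ up to a null set. By Lemma \ref{Lem_Comparison} it is null.

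\medskip
\noindent\textbf{Step 2.} \emph{If $U$ is any $\I$-minimizing set satisfying \eqref{Eq_Trap}, then $\Sigma:=\partial U$ satisfies (i).}

The regularity of $\Sigma$ is given by Theorem \ref{Thm_GMT}(c). By \eqref{Eq_Trap}, $\Sigma$ lies in $\{f\leq\rho\}$. Above height $\rho$ this set is contained in $\{d\leq2\ell\}$. Together with the second half of \eqref{Eq_Trap}, this shows that $\Sigma\cap\{z\leq R\}$ is compact for every $R$. Above height $\rho+\ell$, the inequality $f\leq\rho$ reads
\begin{equation}\label{Eq_Thin}
d\leq\ell^{K+1}(z-\rho)^{-K}.
\end{equation}
So at these heights both $\Sigma$ and the symmetric difference of $U$ and $\Omega$ lie in the region \eqref{Eq_Thin}.

Take any sequences $z_j\to\infty$ and $y_j\to y$ in $S$, and put $q_j=q(y_j,z_j)$. By \eqref{Eq_Geometry} and the size of the tubular neighborhood, $\Omega-q_j$ converges to the half-space with outward normal $(\nu(y),0)$. By \eqref{Eq_Thin}, the $\I$-minimizing sets $U-q_j$ converge in $L^1_{\loc}$ to the same half-space. Theorem \ref{Thm_GMT}(d) now shows that $\Sigma-q_j$ converges locally smoothly, with multiplicity one, to its boundary hyperplane. The sequences were arbitrary. Hence, for large $z$ and all $y\in S$, the segment
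\[
\{q(y,z)+s\,(\nu(y),0):|s|\leq1\}
\]
meets $\Sigma$ exactly once. It does so transversally, at a smooth point where, uniformly in $y$,
\begin{equation}\label{Eq_Normal}
\bn_\Sigma=(\nu(y),0)+o(1)\qquad\text{as }z\to\infty.
\end{equation}

Conversely, every high point $(x,z)$ with $d<1$ has the form $q(y,z)+s(\nu(y),0)$, where
\[
y=\pi(x/\sqrt z),\qquad s=\sqrt z\,\big(\sigma(x/\sqrt z)-w(y,t)\big).
\]
As a function of $(x,z)$, $s$ vanishes on $E$ and has bounded gradient in this region, so $|s|\leq Cd$. By \eqref{Eq_Thin}, every high point of $\Sigma$ thus lies on one of the segments, with $s=O(z^{-K})$. We conclude that, above some height, $\Sigma=E[u]$ with $\sqrt z\,(u-w)=O(z^{-K})$. The function $u$ is smooth by transversality. This proves (i).

\medskip
\noindent\textbf{Step 3.} \emph{The same $\Sigma$ satisfies (ii).}

In any fixed horizontal slab and for large $R$, the hypersurface $R^{-1/2}(\Sigma-R\partial_z)$ is parametrized injectively by \eqref{Eq_Param} with $u$ in place of $w$. These maps converge uniformly to the inclusion of $S\times\RR$, because $u\to0$. Their derivatives differ from those of the inclusion by $o(1)$ plus a multiple of $(\nu(y),0)$. The derivatives are orthogonal to $\bn_\Sigma$, so \eqref{Eq_Normal} forces this multiple to be $o(1)$ too. The convergence is therefore in $C^1_{\loc}$, which proves \eqref{Eq_Blowdown}.

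It remains to bound the area ratios. The high slices of $\Sigma$ are dilates of $C^1$-small graphs over $S$, so they have uniformly bounded $(n-1)$-dimensional area ratios. At those heights $|\nabla_\Sigma z|\geq1/2$ by \eqref{Eq_Normal}. The coarea formula then bounds the area ratios of the high part of $\Sigma$. The remaining part is compact and has finite area, which suffices for balls of radius $r\geq1$. For $r\leq1$, comparing $U$ with $U\setminus\BB_r(p)$ gives $\scH^n(\Sigma\cap\BB_r(p))\leq Cr^n$. Hence the entropy is finite.\qed

\subsection{Proof of Theorem \ref{Thm_Main}}
Take $K=4\Lambda$, and let $w_a$ be given by Theorem \ref{Thm_Ends} with $N=K+2$. For each $a\in\RR^I$, let $\Sigma_a$ be a translator given by Theorem \ref{Thm_Complete} for $w=w_a$. It has the required regularity and tangent flow. If $\Sigma_a=\Sigma_b$, then Theorem \ref{Thm_Complete}(i) gives $w_a-w_b=O(z^{-K-1/2})$. Since $\lambda_i<K$ for all $i$ by \eqref{Eq_Lambda}, Theorem \ref{Thm_Ends}(iii) forces $a=b$.\qed

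\medskip
We close by recording how the family depends on its parameter.

\begin{Prop}\label{Prop_usc}
The translators $\Sigma_a=\partial U_a$ can be chosen so that the following holds. Whenever $a_j\to a$, a subsequence of $U_{a_j}$ converges in $L^1_{\loc}$ to a set whose boundary satisfies all the conclusions of Theorem \ref{Thm_Complete} for $w=w_a$.
\end{Prop}

\begin{proof}
The bounds in Theorem \ref{Thm_Ends} are uniform for bounded $a$, and $G$ depends only on $K$. So for each integer $k\geq1$ we can choose constants $z_0,\rho,c_0$ that work for all $|a|\leq k$. We use them to construct $U_a$ when $k-1\leq|a|<k$.

Along a subsequence, all the $a_j$ have the same $k$, and $U_{a_j}$ converges to an $\I$-minimizing set $U$. The regions $\Omega$ and the distance functions $d$ associated with $a_j$ converge to those associated with $a$, in $L^1_{\loc}$ and locally uniformly, respectively. Hence \eqref{Eq_Trap} passes to the limit, and Steps 2 and 3 of Section \ref{Subsec_Proof} apply to $U$.
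\end{proof}

\appendix
\section{The Translator Equation on an End}\label{Sec_App}

\begin{proof}[Proof of Lemma \ref{Lem_Operator}]
Use the variables $\xi=x/\sqrt z$ and $t=\log z$, and put $\epsilon=e^{-t}$. With $\nabla$ and $\Div$ now taken in $\xi$,
\[
\nabla_x=\sqrt\epsilon\,\nabla,\qquad\partial_z=\epsilon\,\cD,\qquad\text{where }\cD:=\partial_t-\tfrac12\langle\xi,\nabla\,\cdot\,\rangle\text{ and }\cD\epsilon=-\epsilon.
\]
The end $E[w]$ is the zero set of $\Phi(\xi,t):=\sigma(\xi)-w(\pi(\xi),t)$. Note that $|\nabla\Phi|\geq\langle\nabla\Phi,\nabla\sigma\rangle=1$. The level sets of $\Phi$ in $\RR^{n+1}$ have unit normal
\[
\bn=\frac{(\nabla\Phi,\ \sqrt\epsilon\,\cD\Phi)}{\omega},\qquad\omega:=\big(|\nabla\Phi|^2+\epsilon(\cD\Phi)^2\big)^{1/2}.
\]
Consequently
\[
\sqrt z\,\cT=\Div\frac{\nabla\Phi}\omega+\frac{\cD\Phi}\omega+\epsilon\,\big(\cD-\tfrac12\big)\frac{\cD\Phi}\omega.
\]
Expanded, the right side is a smooth function of $\xi$, $\epsilon$ and the first two derivatives of $\Phi$. At $\xi=y+w(y,t)\nu(y)$ it is therefore a smooth function $F(y,\epsilon,Jw)$. Setting $\epsilon=0$ gives
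\[
F(y,0,Jw)=H_w-\tfrac12\langle y+w\nu,\nu_w\rangle-\frac{\partial_tw}{|\nabla\Phi|},
\]
where $H_w$ and $\nu_w$ are the mean curvature and the unit normal of the graph of $w(\cdot,t)$ over $S$. Up to errors $O(|Jw|^2)$, the standard first variation formulas give
\[
H_w=H_S-\Delta_Sw-|A_S|^2w,\qquad\nu_w=\nu-\nabla_Sw,\qquad|\nabla\Phi|=1.
\]
Since $H_S=\langle y,\nu\rangle/2$, we obtain $F(y,0,Jw)=-(\partial_t+L_S)w+O(|Jw|^2)$. Thus $\scR:=F+(\partial_t+L_S)w$, regarded as a function of $(y,\epsilon,Jw)$, has the stated properties.
\end{proof}

\begin{thebibliography}{CHHW22}

\bibitem[AS96]{AS96}
L.~Ambrosio and H.~M. Soner.
\newblock Level set approach to mean curvature flow in arbitrary codimension.
\newblock {\em J. Differential Geom.}, 43:693--737, 1996.

\bibitem[AV97]{AV97}
S.~B. Angenent and J.~J.~L. Vel\'azquez.
\newblock Degenerate neckpinches in mean curvature flow.
\newblock {\em J. Reine Angew. Math.}, 482:15--66, 1997.

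\bibitem[AW94]{AW94}
S.~J. Altschuler and L.~F. Wu.
\newblock Translating surfaces of the non-parametric mean curvature flow with prescribed contact angle.
\newblock {\em Calc. Var. Partial Differential Equations}, 2:101--111, 1994.

\bibitem[CCMS24]{CCMS24}
O.~Chodosh, K.~Choi, C.~Mantoulidis, and F.~Schulze.
\newblock Mean curvature flow with generic initial data.
\newblock {\em Invent. Math.}, 237:121--220, 2024.

\bibitem[Cha97]{Cha97}
C.~C. Chan.
\newblock Complete minimal hypersurfaces with prescribed asymptotics at infinity.
\newblock {\em J. Reine Angew. Math.}, 483:163--181, 1997.

\bibitem[CHHW22]{CHHW22}
K.~Choi, R.~Haslhofer, O.~Hershkovits, and B.~White.
\newblock Ancient asymptotically cylindrical flows and applications.
\newblock {\em Invent. Math.}, 229:139--241, 2022.

\bibitem[CM12]{CM12}
T.~H. Colding and W.~P. Minicozzi II.
\newblock Generic mean curvature flow I: generic singularities.
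\newblock {\em Ann. of Math. (2)}, 175:755--833, 2012.

\bibitem[CM22]{CMa22}
K.~Choi and C.~Mantoulidis.
\newblock Ancient gradient flows of elliptic functionals and Morse index.
\newblock {\em Amer. J. Math.}, 144:541--573, 2022.

\bibitem[Com10]{Com10}
V.~Combet.
\newblock Construction and characterization of solutions converging to solitons for supercritical gKdV equations.
\newblock {\em Differential Integral Equations}, 23, 2010. arXiv:0907.5486.

\bibitem[DdPW26]{DdPW26}
J.~D\'avila, M.~del Pino, and J.~Wei.
\newblock A Bernstein problem for translating solutions to the mean curvature flow.
\newblock arXiv:2609.04675, 2026.

\bibitem[Din20]{Din20}
Q.~Ding.
\newblock Minimal cones and self-expanding solutions for mean curvature flows.
\newblock {\em Math. Ann.}, 376:359--405, 2020.

\bibitem[DM09]{DM09}
T.~Duyckaerts and F.~Merle.
\newblock Dynamic of threshold solutions for energy-critical NLS.
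\newblock {\em Geom. Funct. Anal.}, 18:1787--1840, 2009.

\bibitem[DPP09]{DPP09}
G.~De Philippis and E.~Paolini.
\newblock A short proof of the minimality of Simons cone.
\newblock {\em Rend. Sem. Mat. Univ. Padova}, 121:233--241, 2009.

\bibitem[GT01]{GT01}
D.~Gilbarg and N.~S. Trudinger.
\newblock {\em Elliptic Partial Differential Equations of Second Order}.
\newblock Springer, 2001.

\bibitem[Ham95]{Ham95}
R.~S. Hamilton.
\newblock Harnack estimate for the mean curvature flow.
\newblock {\em J. Differential Geom.}, 41:215--226, 1995.

\bibitem[Her20]{Her20}
O.~Hershkovits.
\newblock Translators asymptotic to cylinders.
\newblock {\em J. Reine Angew. Math.}, 766:61--71, 2020.

\bibitem[Ilm94]{Ilm94}
T.~Ilmanen.
\newblock Elliptic regularization and partial regularity for motion by mean curvature.
\newblock {\em Mem. Amer. Math. Soc.}, 108(520), 1994.

\bibitem[Mag12]{Mag12}
F.~Maggi.
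\newblock {\em Sets of Finite Perimeter and Geometric Variational Problems}.
\newblock Cambridge University Press, 2012.

\bibitem[Sim83]{Sim83}
L.~Simon.
\newblock {\em Lectures on Geometric Measure Theory}.
\newblock Proc. Centre for Mathematical Analysis, vol.~3, Australian National University, 1983.

\bibitem[SW23]{SW}
A.~Sun and Z.~Wang.
\newblock On mean curvature flow translators with prescribed ends.
\newblock arXiv:2301.08224, 2023.

\end{thebibliography}

\end{document}
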